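\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,hyperref,tikz-cd,palatino}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A transport lower bound for the orthogonal and projective ranks of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The projective rank $\xi_f$ of a graph is the infimum of the ratios $d/r$ for which the vertices can be assigned $r$-dimensional subspaces of $\C^d$ that are orthogonal along edges. It is at most the orthogonal rank $\xi$. We prove that $\xi_f\ge 1+\tau$, where $\tau$ is the value of a linear program that transports the positive eigenvalues of the graph to its negative eigenvalues. This bound implies the inertial bound of Wocjan and Elphick, all the $p$-energy bounds of Elphick, Tang and Zhang, and the fractional form of Hoffman's sum-of-eigenvalues bound. It can exceed all of them by an arbitrarily large factor.

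We also show that $1+\tau$ is exactly the limit of the projector method by which the $p$-energy bounds were obtained. The main tool is a Schur--Horn type theorem for the inverse of a sum of two positive definite matrices.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a graph with $n$ vertices and at least one edge. We write $A$ for a \emph{weighted adjacency matrix} of $G$, meaning a non-zero Hermitian matrix whose entry $a_{vw}$ vanishes unless $vw\in E$. The usual adjacency matrix is the main example. The positive eigenvalues of $A$ are $\mu_1\ge\ldots\ge\mu_{n^+}$, and the absolute values of its negative eigenvalues are $\nu_1\ge\ldots\ge\nu_{n^-}$, both listed with multiplicity. For $p\ge0$, the positive and negative $p$-energies are
\[
\cE_p^+=\sum_{i=1}^{n^+}\mu_i^p\,,\qquad \cE_p^-=\sum_{j=1}^{n^-}\nu_j^p\,.
\]
Since $\tr A=0$, the two $1$-energies are equal, and we call their common value $\cE$.

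We write $\omega(G)$ for the clique number, $\chi(G)$, $\chi_f(G)$ and $\chi_q(G)$ for the ordinary, fractional and quantum chromatic numbers, and $\theta(\overline G)$ for the Lov\'asz theta function of the complement.

\begin{dfn}[Orthogonal rank $\xi(G)$ and projective rank $\xi_f(G)$]
A $d/r$-representation of $G$ assigns to each vertex $v$ an orthogonal projector $P_v\in\C^{d\times d}$ of rank $r\ge1$, in such a way that $P_vP_w=0$ whenever $vw\in E$. The orthogonal rank $\xi(G)$ is the least $d$ for which there is a $d/1$-representation. The projective rank $\xi_f(G)$ is the infimum of $d/r$ over all representations.
\end{dfn}

The projective rank is due to Man\v{c}inska and Roberson \cite{mancinska16}. It satisfies
\[
\omega(G)\le\theta(\overline G)\le\xi_f(G)\le\min\{\xi(G),\chi_f(G),\chi_q(G)\}\le\chi(G)\,;
\]
see \cite[Section 2]{wocjan19}. A lower bound for $\xi_f$ therefore applies to the four parameters on its right as well. Our bound is expressed through the following quantity.

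\begin{dfn}[Transport number $\tau(A)$]\label{def:tau}
A transport plan for $A$ is a nonnegative $n^+\times n^-$ matrix $T=(t_{ij})$ with row sums $\mu_1,\ldots,\mu_{n^+}$ and column sums $\nu_1,\ldots,\nu_{n^-}$. The transport number of $A$ is
\[
\tau(A)=\min_T\ \max\left(\max_i\sum_j\frac{t_{ij}}{\nu_j}\,,\ \max_j\sum_i\frac{t_{ij}}{\mu_i}\right).
\]
\end{dfn}

Plans exist, for instance $t_{ij}=\mu_i\nu_j/\cE$, and $\tau(A)$ is the value of a linear program in the eigenvalues. A plan cancels $\mu_i$ against a fraction $t_{ij}/\nu_j$ of each negative eigenvalue, and $\nu_j$ against a fraction $t_{ij}/\mu_i$ of each positive eigenvalue. The transport number is the least $\tau$ such that, in a single plan, no eigenvalue uses more than $\tau$ eigenvalues of the opposite sign.

A simpler quantity will be useful for comparisons.

\begin{dfn}[Partial-sum ratio $\sigma(A)$]
For $0\le t\le\cE$, let
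\[
N^+(t)=\min\Big\{\sum_i w_i\ :\ 0\le w_i\le1,\ \sum_i w_i\mu_i=t\Big\}\,,
\]
and define $N^-(t)$ in the same way from the $\nu_j$. Thus $N^+$ is the piecewise linear function with $N^+(\mu_1+\ldots+\mu_k)=k$. The partial-sum ratio of $A$ is
\[
\sigma(A)=\max_{0<t\le\cE}\ \max\left(\frac{N^+(t)}{N^-(t)}\,,\frac{N^-(t)}{N^+(t)}\right).
\]
\end{dfn}

\section{Hierarchies of spectral bounds}

Two lines of work have produced the strongest spectral lower bounds for $\xi_f$ that we know of.

The first starts with the inertial bound $\chi\ge1+\max(n^+/n^-,n^-/n^+)$ of Elphick and Wocjan \cite{elphick17}. In \cite{wocjan19} they proved it for $\xi$, proved it for $\xi_f$ when $A$ is non-singular, and conjectured it for $\xi_f$ in general. Ando and Lin \cite{ando15} had proved the analogous bound for $\chi$ with $\cE_2^\pm$ in place of $n^\pm$, and Guo and Spiro \cite{guo24} extended it to $\chi_f$. Elphick, Tang and Zhang \cite{elphick25} settled the conjecture and unified these results by showing that
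\[
\xi_f(G)\ge1+\varepsilon_p(A)\,,\quad\mbox{where}\quad
\varepsilon_p(A)=\max\left(\frac{\cE_p^+}{\cE_p^-}\,,\frac{\cE_p^-}{\cE_p^+}\right)^{1/|p-1|},
\]
for every $p\ge0$. The value at $p=1$ is understood as a limit.

The second starts with Hoffman \cite{hoffman70}, who proved that $\chi\ge1+\mu_1/\nu_1$ and, more strongly, that $\chi\ge1+\lceil\rho(A)\rceil$, where
\[
\rho(A)=N^-(\mu_1)\,.
\]
The stronger bound was extended to $\chi_q$ by Wocjan, Elphick and Darbari \cite{darbari19} and to $\lceil\chi_f\rceil$ by de Carli Silva, Coutinho and Grandsire \cite{silva21}. Recently Coutinho and Higino \cite{coutinho26} proved, for real weights, that $1+\rho(A)\le\theta(\overline G)$, and hence $1+\rho(A)\le\xi_f(G)$.

We prove a bound that lies above both lines. In the following diagram an arrow points from the smaller quantity to the larger one.
\[
\begin{tikzcd}[column sep=small,row sep=small]
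\mu_1/\nu_1 \ar[r] & \rho(A) \ar[rd] \\
& & \sigma(A) \ar[r] & \tau(A) \ar[r] & \xi_f(G)-1 \ar[r] & \xi(G)-1\\
\max\left(\frac{n^+}{n^-},\frac{n^-}{n^+}\right) \ar[r] & \sup_p\varepsilon_p(A) \ar[ru]
\end{tikzcd}
\]

\begin{thm}[Transport lower bound for projective rank]\label{thm:transport}
For every weighted adjacency matrix $A$ of a graph $G$,
\[
1+\tau(A)\le\xi_f(G)\le\xi(G)\,.
\]
\end{thm}

\begin{thm}[Comparison with earlier bounds]\label{thm:compare}
For every weighted adjacency matrix $A$ and every $p\ge0$,
\[
\max\big(\rho(A),\varepsilon_p(A)\big)\le\sigma(A)\le\tau(A)\,.
\]
\end{thm}

Section~\ref{sec:implications} shows that the first gap can be an arbitrarily large factor, for all $p$ at once. It also shows that $\tau-\sigma$ is unbounded, already for connected regular graphs.

The proof of the $p$-energy bounds in \cite{elphick25} uses a $d/r$-representation only to produce a random projector that annihilates $A\otimes I_d$ and has expectation $(r/d)I$. The next theorem determines exactly what can be deduced from such a projector.

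\begin{thm}[Optimality of the transport bound]\label{thm:optimal}
The number $1+\tau(A)$ is the least $c>0$ for which there exist $d\ge1$ and a random orthogonal projector $P$ on $\C^n\otimes\C^d$ with
\[
P(A\otimes I_d)P=0\quad\mbox{and}\quad\mathbb{E}[P]=\frac1c\,I_n\otimes I_d\,.
\]
\end{thm}

Theorems~\ref{thm:transport} and~\ref{thm:optimal} rest on a statement about matrices, whose proof is the main work of the paper.

\begin{thm}[Diagonals of the inverse of a sum]\label{thm:diagonal}
Let $X,Y\in\C^{N\times N}$, with $X$ positive definite and $Y$ negative definite. Let $(g_i)$ and $(h_j)$ be orthonormal bases with $Xg_i=x_ig_i$ and $Yh_j=y_jh_j$. Then there is a doubly stochastic matrix $(m_{ij})$ such that, for all $i$ and $j$,
\[
g_i^\dagger(X-Y)^{-1}g_i=\sum_j\frac{m_{ij}}{x_i-y_j}\,,\qquad
h_j^\dagger(X-Y)^{-1}h_j=\sum_i\frac{m_{ij}}{x_i-y_j}\,.
\]
\end{thm}

\begin{rem}
Lov\'asz \cite{lovasz79} showed that the maximum of $1+\mu_1/\nu_1$ over all weightings is $\theta(\overline G)$. The supremum of $1+\tau(A)$ over all weightings is therefore at least $\theta(\overline G)$, and it is also at least every weighted inertial bound.
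\end{rem}

\begin{rem}
The Marcus--de Oliveira conjecture \cite{marcus73,oliveira82} asserts that the determinant of a sum of two normal matrices, with eigenvalues $a_i$ and $b_j$, lies in the convex hull of the products $\prod_i(a_i+b_{\pi(i)})$. It would imply Theorem~\ref{thm:diagonal}: add small imaginary parts to the $x_i$ and $y_j$, and compare the arguments of these complex numbers to first order. As far as we know the conjecture is open (see \cite{shitov25} for a recent special case), and we do not use it.
\end{rem}

\section{Proof of the theorem on the diagonals of $(X-Y)^{-1}$}\label{sec:diagonal}

We reduce Theorem~\ref{thm:diagonal} by duality to an inequality for functions that are convex in one variable and concave in the other. We prove that inequality by integrating against the imaginary parts of the eigenvalues of a matrix pencil. The idea of using such imaginary parts as a positive density comes from Hein\"avaara's work on tracial joint spectral measures \cite{heinavaara23}. Equation~(\ref{eq:burgers}) below is a form of the complex Burgers equation, which Kenyon and Okounkov \cite{kenyon07} used in a similar way to relate the roots of a polynomial to their arguments. We need no result from either paper.

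The doubly stochastic matrices form a compact set. By perturbing the eigenvalues with the eigenvectors fixed, we may therefore assume that the $x_i$ are distinct and that the $y_j$ are distinct. Put $R=(X-Y)^{-1}$ and
\begin{equation}\label{eq:points}
\alpha_i=g_i^\dagger Rg_i\,,\qquad \bar y_i=x_i-\frac1{\alpha_i}\,,\qquad
\beta_j=h_j^\dagger Rh_j\,,\qquad \bar x_j=y_j+\frac1{\beta_j}\,.
\end{equation}
Since $0\prec R\prec X^{-1}$ and $R\prec(-Y)^{-1}$, the points $(x_i,\bar y_i)$ and $(\bar x_j,y_j)$ lie in the quadrant
\[
\Omega=\{(x,y): x>0>y\}\,.
\]
On $\Omega$ we write $s=x-y>0$. Subscripts $x$ and $y$ denote pointwise partial derivatives.

Define the quadratic matrix polynomial $Q(t)=(X-t)R(Y-t)$, where $t$ stands for $tI$. Substituting $X-Y=R^{-1}$ gives
\begin{equation}\label{eq:Q}
Q(t)=(X-t)R(X-t)-(X-t)=(Y-t)R(Y-t)+(Y-t)\,.
\end{equation}
So $Q(t)$ is Hermitian for real $t$. It is singular exactly at the $x_i$ and the $y_j$. By (\ref{eq:Q}), it is positive definite for $t>\max x_i$ and for $t<\min y_j$. For $\max y_j<t<\min x_i$ it is negative definite, because $Q(t)^{-1}=(Y-t)^{-1}-(X-t)^{-1}$.

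For $(x,y)\in\Omega$, let $\zeta_1,\ldots,\zeta_N$ be the roots in $\zeta$ of the real polynomial
\[
F(x,y,\zeta)=\det\big(Q(x)-\zeta Q(y)\big)\,,
\]
and define
\[
a=\sum_{l=1}^N|\Im\zeta_l|\,,\qquad b=\sum_{l=1}^N|\Im\zeta_l^{-1}|\,,\qquad \phi=\sum_{l=1}^N|\arg\zeta_l|\,,
\]
with $|\arg\zeta_l|\in[0,\pi]$. The $\zeta_l$ are the eigenvalues of $Q(y)^{-1}Q(x)$, so $a$ is defined and continuous off the lines $y=y_j$. We read the $\zeta_l^{-1}$ as the eigenvalues of $Q(x)^{-1}Q(y)$, so $b$ is defined and continuous off the lines $x=x_i$. The function $\phi$ is defined and continuous off both families of lines.

If $Q(x)$ or $Q(y)$ is definite, then these eigenvalues are real. Hence
\begin{equation}\label{eq:support}
a=b=0\quad\mbox{outside}\quad[\min x_i,\max x_i]\times[\min y_j,\max y_j]\,.
\end{equation}

\begin{lem}\label{lem:pde}
Outside the zero set of a non-zero polynomial in $x$ and $y$,
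\[
s^2\Big(\frac a{s^2}\Big)_x=\phi_y\quad\mbox{and}\quad s^2\Big(\frac b{s^2}\Big)_y=\phi_x\,.
\]
\end{lem}
\begin{proof}
Remove the points where $Q(x)$ or $Q(y)$ is singular, and the zeros of the discriminant of the square-free part of $F$ in $\zeta$. Near any remaining point, the distinct roots are non-zero analytic functions of $(x,y)$ with constant multiplicities. Non-real roots come in conjugate pairs, so locally each root is either always real or never real.

Since $Q$ is quadratic, $Q'(x)+Q'(y)=2(Q(x)-Q(y))/s$. The vector field
\[
\mathcal D=\zeta\,\partial_x-\partial_y+\frac{2\zeta(\zeta-1)}s\,\partial_\zeta
\]
therefore satisfies
\[
\mathcal D\big(Q(x)-\zeta Q(y)\big)=\zeta Q'(x)+\zeta Q'(y)-\frac{2\zeta(\zeta-1)}sQ(y)=\frac{2\zeta}s\big(Q(x)-\zeta Q(y)\big)\,.
\]
It follows that $\mathcal DF=(2N\zeta/s)F$. Let $z=z(x,y)$ be a root. The logarithmic derivative $\mathcal DF/F$ has no pole at $\zeta=z$, so $\mathcal D(\zeta-z)$ vanishes there. That is,
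\begin{equation}\label{eq:burgers}
zz_x-z_y=\frac{2z(z-1)}s\,.
\end{equation}
Suppose that $\Im z>0$. Dividing (\ref{eq:burgers}) by $z$ and by $z^2$, and using $s_x=1$ and $s_y=-1$, gives
\[
s^2\Big(\frac z{s^2}\Big)_x=(\log z)_y-\frac2s\,,\qquad
s^2\Big(\frac{-z^{-1}}{s^2}\Big)_y=(\log z)_x-\frac2s\,.
\]
The pair $z,\bar z$ contributes $2\Im z$ to $a$, $2\Im(-z^{-1})$ to $b$ and $2\Im\log z$ to $\phi$. A real root contributes nothing to $a$ and $b$, and a local constant to $\phi$. Taking imaginary parts and summing with multiplicities proves the lemma.
\end{proof}

The points in (\ref{eq:points}) are the places where the jumps of $\phi$ change sign.

\begin{lem}\label{lem:jump}
If $y<0$ differs from $\bar y_i$ and from all $y_j$, then
\[
\phi(x_i+,y)-\phi(x_i-,y)=\pi\sgn(y-\bar y_i)\,.
\]
If $x>0$ differs from $\bar x_j$ and from all $x_i$, then
\[
\phi(x,y_j+)-\phi(x,y_j-)=\pi\sgn(x-\bar x_j)\,.
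\]
\end{lem}
\begin{proof}
The Hermitian matrix $Q(x_i)$ has rank $N-1$ and annihilates $g_i$. Its adjugate is thus $\gamma g_ig_i^\dagger$ for some real $\gamma\ne0$. By (\ref{eq:Q}),
\[
g_i^\dagger Q'(x_i)g_i=1\,,\qquad g_i^\dagger Q(y)g_i=\alpha_i(x_i-y)(\bar y_i-y)\,.
\]
At the point $(x_i,y,0)$, Jacobi's formula gives $F_x=\gamma$ and $F_\zeta=-\gamma\alpha_i(x_i-y)(\bar y_i-y)\ne0$. So for $x$ near $x_i$ exactly one root is near $0$. This root is real, and it vanishes at $x=x_i$ with derivative
\[
\frac1{\alpha_i(x_i-y)(\bar y_i-y)}\,.
\]
As $x$ increases through $x_i$, it passes from positive to negative if $y>\bar y_i$, and from negative to positive if $y<\bar y_i$. The other roots stay away from $0$ and $\infty$, so they contribute continuously to $\phi$. This proves the first formula.

For the second, note that $|\arg\zeta|=|\arg\zeta^{-1}|$, and apply the same argument to the roots $\eta$ of $\det(Q(y)-\eta Q(x))$. Now (\ref{eq:Q}) gives
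\[
h_j^\dagger Q'(y_j)h_j=-1\,,\qquad h_j^\dagger Q(x)h_j=\beta_j(x-y_j)(x-\bar x_j)\,.
\]
The root near $0$ vanishes at $y=y_j$ with derivative $-1/(\beta_j(x-y_j)(x-\bar x_j))$. It passes from positive to negative exactly when $x>\bar x_j$.
\end{proof}

\begin{lem}\label{lem:saddle}
Let $K:\R^2\to\R$ be continuous, convex in its first variable and concave in its second. Then
\[
\sum_j\beta_jK(\bar x_j,y_j)\le\sum_i\alpha_iK(x_i,\bar y_i)\,.
\]
\end{lem}
\begin{proof}
We first record the regularity needed to integrate by parts. The functions $a$ and $b$ are semialgebraic. Also $\phi=\sum_l\arccos c_l$, where the semialgebraic functions $c_1\le\ldots\le c_N$ are the numbers $\Re\zeta_l/|\zeta_l|$ in increasing order. We use the monotonicity and uniform finiteness theorems for semialgebraic functions \cite[Chapters 3 and 7]{dries98}. They say that the domain of such a function on a horizontal or vertical line is cut by finitely many points, whose number is bounded independently of the line, into open intervals on each of which the function is $C^1$ and either constant or strictly monotone. This has three consequences.
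\begin{itemize}
\item On each horizontal line other than the lines $y=y_j$, the continuous function $a$ is locally absolutely continuous. The same holds for $b$ on each vertical line other than the lines $x=x_i$.
\item On almost every horizontal or vertical line, $\phi$ is locally absolutely continuous apart from the jumps in Lemma~\ref{lem:jump}.
\item The variation of $\phi$ along these lines is uniformly bounded. Hence $\phi_x$ and $\phi_y$ are locally integrable on $\Omega$.
\end{itemize}

Convolution with a nonnegative bump function preserves the hypotheses on $K$, so we may assume that $K$ is smooth. Choose a compact rectangle in $\Omega$ containing all the points $(x_i,y_j)$, $(x_i,\bar y_i)$ and $(\bar x_j,y_j)$. Multiply $K$ by a smooth cutoff that equals $1$ near this rectangle and has compact support in $\Omega$. This does not change the inequality to be proved. By (\ref{eq:support}), we still have $aK_{xx}\ge0$ and $bK_{yy}\le0$ on $\Omega$.

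Put $k=K/s$. Then $(s^2k_x)_x=sK_{xx}$ and $(s^2k_y)_y=sK_{yy}$. For almost every $y$, integration by parts and Lemma~\ref{lem:pde} give
\[
0\le\int\frac as\,K_{xx}\,dx=\int\frac a{s^2}\,(s^2k_x)_x\,dx=-\int k_x\phi_y\,dx\,.
\]
Integrate this over $y$, exchange the order of integration, and integrate by parts along vertical lines. By Lemma~\ref{lem:jump},
\begin{align*}
0\le-\iint k_x\phi_y
&=\iint k_{xy}\phi+\pi\sum_j\int k_x(x,y_j)\sgn(x-\bar x_j)\,dx\\
&=\iint k_{xy}\phi-2\pi\sum_jk(\bar x_j,y_j)\,.
\end{align*}
In the same way, for almost every $x$,
\[
0\ge\int\frac bs\,K_{yy}\,dy=\int\frac b{s^2}\,(s^2k_y)_y\,dy=-\int k_y\phi_x\,dy\,,
\]
and therefore
\begin{align*}
0\ge-\iint k_y\phi_x
&=\iint k_{xy}\phi+\pi\sum_i\int k_y(x_i,y)\sgn(y-\bar y_i)\,dy\\
&=\iint k_{xy}\phi-2\pi\sum_ik(x_i,\bar y_i)\,.
\end{align*}
Together these show that $\sum_jk(\bar x_j,y_j)\le\sum_ik(x_i,\bar y_i)$. By (\ref{eq:points}), $1/s$ equals $\beta_j$ at $(\bar x_j,y_j)$ and $\alpha_i$ at $(x_i,\bar y_i)$, which completes the proof.
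\end{proof}

Theorem~\ref{thm:diagonal} now follows by linear programming duality.

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
It is enough to find numbers $w_{ij}\ge0$ with
\begin{equation}\label{eq:system}
\sum_jw_{ij}=\alpha_i\,,\quad\sum_jw_{ij}y_j=\alpha_i\bar y_i\,,\quad
\sum_iw_{ij}=\beta_j\,,\quad\sum_iw_{ij}x_i=\beta_j\bar x_j\,.
\end{equation}
Indeed, $m_{ij}=w_{ij}(x_i-y_j)$ then has row sums $\alpha_i(x_i-\bar y_i)=1$ and column sums $\beta_j(\bar x_j-y_j)=1$, and it satisfies the equations of the theorem.

By Farkas' lemma, (\ref{eq:system}) has a nonnegative solution provided that
\begin{equation}\label{eq:farkas}
\sum_j\beta_jv_j(\bar x_j)\le\sum_i\alpha_iu_i(\bar y_i)
\end{equation}
for all affine functions $u_i,v_j:\R\to\R$ that satisfy $v_j(x_i)\le u_i(y_j)$ for all $i$ and $j$. Given such functions, let $L$ be the largest absolute value of a slope of a $v_j$. Define
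\[
K(x,y)=\min_\lambda\Big(\sum_i\lambda_iu_i(y)+L\Big|x-\sum_i\lambda_ix_i\Big|\Big)\,,
\]
where $\lambda$ ranges over probability vectors. This function is continuous. It is concave in $y$, being a minimum of affine functions of $y$. It is convex in $x$, because the expression being minimized is jointly convex in $(x,\lambda)$.

Taking $\lambda$ concentrated at $i$ shows that $K(x_i,y)\le u_i(y)$. On the other hand, for every $\lambda$,
\[
\sum_i\lambda_iu_i(y_j)+L\Big|x-\sum_i\lambda_ix_i\Big|\ \ge\ v_j\Big(\sum_i\lambda_ix_i\Big)+L\Big|x-\sum_i\lambda_ix_i\Big|\ \ge\ v_j(x)\,,
\]
so $K(x,y_j)\ge v_j(x)$. Thus (\ref{eq:farkas}) follows from Lemma~\ref{lem:saddle}.
\end{proof}

\section{Proof of the transport lower bound on the projective rank $\xi_f(G)$}\label{sec:transport}

A nonnegative matrix is \emph{doubly substochastic} if all its row and column sums are at most $1$. The first lemma describes the diagonal of a projector that annihilates a Hermitian matrix.

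\begin{lem}\label{lem:isotropic}
Let $H$ be a Hermitian matrix with positive eigenvalues $\mu_i$ and negative eigenvalues $-\nu_j$, and let $g_i$ and $h_j$ be corresponding orthonormal eigenvectors. If $P$ is an orthogonal projector with $PHP=0$, then there is a doubly substochastic matrix $(m_{ij})$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:matching}
g_i^\dagger Pg_i=\sum_jm_{ij}\frac{\nu_j}{\mu_i+\nu_j}\,,\qquad
h_j^\dagger Ph_j=\sum_im_{ij}\frac{\mu_i}{\mu_i+\nu_j}\,.
\end{equation}
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projector onto the range of $H$. Replacing $P$ by $\Pi P\Pi$ does not change the left-hand sides of (\ref{eq:matching}). Since $H=\Pi H\Pi$, the Hermitian form of $H$ vanishes on the range of $\Pi P\Pi$. Since $0\preceq\Pi P\Pi\preceq I$, this matrix is a convex combination of orthogonal projectors onto subspaces of its range. The conclusion is preserved by convex combinations, so we may restrict to the range of $H$ and assume that $H$ is non-singular. We may also assume that $P$ has rank $\ell\ge1$.

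Write $H=\diag(B,-C)$, where $B=\diag(\mu_i)$ has order $N_1$ and $C=\diag(\nu_j)$ has order $N_2$. We regard the $g_i$ and $h_j$ as the standard bases of $\C^{N_1}$ and $\C^{N_2}$. Write $P=WW^\dagger$, where $W=\binom{W_1}{W_2}$ has $\ell$ orthonormal columns. The hypothesis says that
\[
S:=W_1^\dagger BW_1=W_2^\dagger CW_2\,.
\]
This matrix is positive definite, because a vector in its kernel is annihilated by both $W_1$ and $W_2$. Hence $U_1=B^{1/2}W_1S^{-1/2}$ and $U_2=C^{1/2}W_2S^{-1/2}$ are isometries. From $W^\dagger W=I$ and $P=WW^\dagger$ we get
\begin{gather}
U_1^\dagger B^{-1}U_1+U_2^\dagger C^{-1}U_2=S^{-1}\,,\label{eq:Sinv}\\
g_i^\dagger U_1SU_1^\dagger g_i=\mu_i\,g_i^\dagger Pg_i\,,\qquad
h_j^\dagger U_2SU_2^\dagger h_j=\nu_j\,h_j^\dagger Ph_j\,.\label{eq:USU}
\end{gather}

We now place $B^{-1}$ and $C^{-1}$ in the common space $\C^\ell\oplus\C^{N_1-\ell}\oplus\C^{N_2-\ell}$. Let $J$ be the inclusion of the first summand. Choose an isometry $J_1$ from $\C^{N_1}$ onto the first two summands with $J_1U_1=J$. Choose an isometry $J_2$ from $\C^{N_2}$ onto the first and third summands with $J_2U_2=J$. Then $J_1^\dagger J=U_1$ and $J_2^\dagger J=U_2$. For $\lambda>0$, set
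\[
X=J_1B^{-1}J_1^\dagger+\lambda(I-J_1J_1^\dagger)\,,\qquad
-Y=J_2C^{-1}J_2^\dagger+\lambda(I-J_2J_2^\dagger)\,.
\]
Both matrices are positive definite, and
\[
X-Y=J_1B^{-1}J_1^\dagger+J_2C^{-1}J_2^\dagger+\lambda(I-JJ^\dagger)\,.
\]
By (\ref{eq:Sinv}), the block of $X-Y$ on the first summand is $S^{-1}$. The block inversion formula therefore gives $(X-Y)^{-1}\to JSJ^\dagger$ as $\lambda\to\infty$.

The vectors $J_1g_i$ are eigenvectors of $X$ with eigenvalues $1/\mu_i$, and the vectors $J_2h_j$ are eigenvectors of $-Y$ with eigenvalues $1/\nu_j$. All remaining eigenvalues of $X$ and $-Y$ equal $\lambda$. Apply Theorem~\ref{thm:diagonal}, and let $\lambda\to\infty$ along a sequence for which the doubly stochastic matrices converge. Let $(m_{ij})$ be the $N_1\times N_2$ submatrix of the limit indexed by the $J_1g_i$ and the $J_2h_j$. The terms that involve the eigenvalue $\lambda$ tend to $0$, so (\ref{eq:USU}) yields
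\[
\mu_i\,g_i^\dagger Pg_i=\sum_j\frac{m_{ij}}{\mu_i^{-1}+\nu_j^{-1}}\,,\qquad
\nu_j\,h_j^\dagger Ph_j=\sum_i\frac{m_{ij}}{\mu_i^{-1}+\nu_j^{-1}}\,.
\]
This is (\ref{eq:matching}).
\end{proof}

For the rest of this section, $g_i$ and $h_j$ are orthonormal eigenvectors of $A$ for $\mu_i$ and $-\nu_j$.

\begin{lem}\label{lem:plan}
Let $P$ be a random orthogonal projector on $\C^n\otimes\C^d$ with $P(A\otimes I_d)P=0$, and let $c>0$. Suppose that $\mathbb E\big[\tr(P(uu^\dagger\otimes I_d))\big]=d/c$ for every unit vector $u\in\C^n$. Then $1+\tau(A)\le c$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:isotropic} to $H=A\otimes I_d$, using the tensor products of the $g_i$ and $h_j$ with the standard basis of $\C^d$ as eigenvectors. In the resulting matrix, replace each $d\times d$ block by the sum of its entries divided by $d$. This gives a doubly substochastic $n^+\times n^-$ matrix for which (\ref{eq:matching}) holds with left-hand sides $\frac1d\tr(P(g_ig_i^\dagger\otimes I_d))$ and $\frac1d\tr(P(h_jh_j^\dagger\otimes I_d))$.

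The possible right-hand sides of (\ref{eq:matching}) form a compact convex set, so we can take expectations. We obtain a doubly substochastic matrix $(m_{ij})$ with
\[
\sum_jm_{ij}\frac{\nu_j}{\mu_i+\nu_j}=\frac1c\,,\qquad\sum_im_{ij}\frac{\mu_i}{\mu_i+\nu_j}=\frac1c\,.
\]
These equations say that
\begin{equation}\label{eq:tm}
t_{ij}=c\,m_{ij}\,\frac{\mu_i\nu_j}{\mu_i+\nu_j}
\end{equation}
is a transport plan. For each $i$,
\[
1+\sum_j\frac{t_{ij}}{\nu_j}=\sum_jt_{ij}\Big(\frac1{\mu_i}+\frac1{\nu_j}\Big)=c\sum_jm_{ij}\le c\,.
\]
In the same way, $1+\sum_it_{ij}/\mu_i\le c$ for each $j$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:transport}}
\begin{proof}
Let $(P_v)$ be a $d/r$-representation, and let $(e_v)$ be the standard basis of $\C^n$. Following \cite{wocjan19}, form the projector
\[
P=\sum_{v\in V}e_ve_v^\dagger\otimes P_v\,.
\]
The $(v,w)$ block of $P(A\otimes I_d)P$ is $a_{vw}P_vP_w=0$. For every unit vector $u$,
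\[
\tr\big(P(uu^\dagger\otimes I_d)\big)=\sum_{v\in V}|u_v|^2\tr P_v=r\,.
\]
Lemma~\ref{lem:plan}, applied to this fixed projector, gives $1+\tau(A)\le d/r$. Now take the infimum over all representations.
\end{proof}

\subsection{Proof of the optimality in Theorem~\ref{thm:optimal}}
\begin{proof}
If $\mathbb E[P]=I/c$, then the hypothesis of Lemma~\ref{lem:plan} holds, so $c\ge1+\tau(A)$.

Conversely, let $c=1+\tau(A)$ and let $T$ be an optimal plan. Define $(m_{ij})$ by (\ref{eq:tm}). Reading the last computation in the proof of Lemma~\ref{lem:plan} backwards shows that it is doubly substochastic. By the Birkhoff--von Neumann theorem, there is a random partial matching between the indices $i$ and $j$ that contains each pair $(i,j)$ with probability $m_{ij}$. For each matched pair, take the vector
\[
\sqrt{\frac{\nu_j}{\mu_i+\nu_j}}\;g_i\ \pm\ \sqrt{\frac{\mu_i}{\mu_i+\nu_j}}\;h_j
\]
with an independent fair sign. These vectors are orthonormal, and the Hermitian form of $A$ vanishes on their span. With probability $1/c$, add the kernel of $A$ to this span. Let $P$ be the orthogonal projector onto the resulting subspace.

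Then $PAP=0$. The random signs remove the terms $g_ih_j^\dagger$ and $h_jg_i^\dagger$ from $\mathbb E[P]$. The coefficient of $g_ig_i^\dagger$ is $\sum_jt_{ij}/(c\mu_i)=1/c$, and likewise for $h_jh_j^\dagger$. Thus $\mathbb E[P]=I/c$, with $d=1$.
\end{proof}

\section{Proof of the comparison with the Hoffman and $p$-energy bounds}\label{sec:compare}

Both $\sigma$ and $\tau$ are unchanged when $A$ is replaced by $-A$. It is therefore enough to prove one inequality from each symmetric pair.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $T$ be an optimal plan, fix $t$, and let $(w_i)$ attain the minimum that defines $N^+(t)$. The numbers $w'_j=\sum_iw_it_{ij}/\nu_j$ lie in $[0,1]$ and satisfy $\sum_jw'_j\nu_j=t$. Hence
\[
N^-(t)\le\sum_jw'_j=\sum_iw_i\sum_j\frac{t_{ij}}{\nu_j}\le\tau(A)\,N^+(t)\,.
\]
This proves that $\sigma(A)\le\tau(A)$. Since $N^+(\mu_1)=1$, we also have $\rho(A)\le\sigma(A)$.

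It remains to treat the $p$-energies. Write $\sigma=\sigma(A)$. Let $f$ be the nonincreasing step function on $(0,\cE)$ that takes the value $\mu_i$ on an interval of length $\mu_i$, for each $i$. Define $g$ from the $\nu_j$ in the same way. Then
\[
N^+(t)=\int_0^t\frac1f\,,\qquad N^-(t)=\int_0^t\frac1g\,,\qquad
\cE_p^+=\int_0^\cE f^{p-1}\,,\qquad\cE_p^-=\int_0^\cE g^{p-1}\,.
\]
The function $f^p$ is a nonnegative combination of indicators of intervals $(0,t)$. The inequalities $N^-(t)\le\sigma N^+(t)$ therefore give
\[
\int_0^\cE\frac{f^p}g\le\sigma\int_0^\cE\frac{f^p}f=\sigma\,\cE_p^+\,.
\]
For $p>1$, apply H\"older's inequality to $f^{p-1}=(f^p/g)^{(p-1)/p}(g^{p-1})^{1/p}$. This gives
\[
\cE_p^+\le(\sigma\cE_p^+)^{(p-1)/p}(\cE_p^-)^{1/p}\,,\quad\mbox{so}\quad\cE_p^+\le\sigma^{p-1}\cE_p^-\,.
\]
For $0\le p<1$, apply it to $g^{p-1}=(f^p/g)^{1-p}(f^{p-1})^p$. This gives
\[
\cE_p^-\le(\sigma\cE_p^+)^{1-p}(\cE_p^+)^p=\sigma^{1-p}\cE_p^+\,.
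\]
By symmetry, $\varepsilon_p(A)\le\sigma$ for all $p\ne1$. The case $p=1$ follows by taking the limit.
\end{proof}

\section{Implications for the projective rank}\label{sec:implications}

In the following examples $A$ is the usual adjacency matrix. The first two compare the spectral bounds with one another, on graphs whose projective rank is known. The third includes the theta function in the comparison.

\begin{itemize}
\item \emph{An unbounded factor.} For $q\ge k\ge2$, let $G$ be the disjoint union of $K_{q,q}$, $k$ copies of $K_{k+1}$ and $q^2$ copies of $K_2$. Then $\xi_f=k+1$ and $\rho=1$, and
\[
\cE_p^+=q^p+q^2+k\cdot k^p\,,\qquad\cE_p^-=q^p+q^2+k\cdot k\,.
\]
Apply the mean value theorem to $z\mapsto\log(q^p+q^2+k\cdot k^z)$ between $z=1$ and $z=p$. For all $p\ge0$ this gives
\[
\log\varepsilon_p\le\frac{k\max(k,k^p)\log k}{q^p+q^2}\le\frac{k^3\log k}{q^2}\,.
\]
So as $q\to\infty$, the best of the earlier bounds tends to $2$. At $t=q+k^2$, however, $N^+(t)=1+k$ and $N^-(t)=1+k^2$. Hence
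\[
1+\tau\ge1+\sigma\ge1+\frac{1+k^2}{1+k}>k=\xi_f-1\,.
\]

\item \emph{Induced subgraphs of Kneser graphs.} Fix $\ell\ge1$, and let $\Gamma$ be a disjoint union of $\ell$-cubes with $q$ vertices in total. All error terms below refer to $q\to\infty$. Let $G$ be the subgraph of the Kneser graph of $2$-subsets of a $q$-set induced by the non-edges of $\Gamma$. For large $q$ it is connected and regular. It has $\omega=\xi_f=\chi_f=q/2$, since $\overline\Gamma$ has a perfect matching and the Kneser graph has $\chi_f=q/2$. We claim that
\begin{equation}\label{eq:kneser}
1+\tau=\frac q2-O(1/q)\,;\quad\mbox{but}\quad1+\sigma=\frac q2-\frac{\kappa_\ell}2+O(1/q)\,,
\end{equation}
where $\kappa_\ell\sim\sqrt{2\ell/\pi}$ is the mean absolute value of the eigenvalues of the $\ell$-cube. By Theorem~\ref{thm:compare}, all the earlier bounds therefore miss $\xi_f$ by an amount that grows with $\ell$, while the error of the transport bound tends to $0$.

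The graph $G$ is the complement of the line graph of $\overline\Gamma$, which is regular of degree $k=q-1-\ell$. Its positive eigenvalues are therefore $\mu_1=k(q-4)/2+1$, and $1$ with multiplicity $q(k-2)/2$. The $\nu_j$ are the $q-1$ numbers $k-2-\lambda$, where $\lambda$ runs over the spectrum of $\Gamma$ with one copy of $\ell$ removed. In particular, $\nu_j=q+O(1)$ and $\nu_1=q-3$, and
\[
\sum_j(\nu_1-\nu_j)=(q-2)\ell\,,\qquad
\frac{\mu_1}{\nu_1}=\frac{q-2-\ell}2+O(1/q)\,,\qquad
\frac{n^+}{n^-}=\frac{q-2-\ell}2+O(1/q)\,.
\]
Theorem~\ref{thm:transport} gives $\tau\le q/2-1$. In an optimal plan, the constraint for column $j$ then forces $t_{1j}\ge\nu_j-\tau\ge q/2-O(1)$. The constraint for row $1$ gives
\[
\tau\ge\sum_j\frac{t_{1j}}{\nu_j}=\frac{\mu_1}{\nu_1}+\sum_jt_{1j}\frac{\nu_1-\nu_j}{\nu_1\nu_j}\ge\frac{q-2-\ell}2+\frac\ell2-O(1/q)\,.
\]
This proves the first half of (\ref{eq:kneser}).

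On $(0,\mu_1]$ the function $N^+$ is linear and $N^-$ is convex, so $1\le N^-/N^+\le\rho$ there. On $[\mu_1,\cE]$ the slope of $N^+$ is $1$ and the slope of $N^-$ is at most $n^-/n^+\le1$. Comparing with the left endpoint gives $N^-/N^+\le\rho$, and comparing with the right endpoint gives $N^+/N^-\le n^+/n^-$. Thus $\sigma=\max(\rho,n^+/n^-)$. As $\Gamma$ is bipartite, the $q/2$ largest $\nu_j$ sum to
\[
\frac q2(k-2+\kappa_\ell)=\mu_1+q\Big(1+\frac{\kappa_\ell}2\Big)+O(1)\,.
\]
Hence $\rho=q/2-1-\kappa_\ell/2+O(1/q)$. Since $\kappa_\ell\le\ell$, the second half of (\ref{eq:kneser}) follows.

\item \emph{The pentagon with a pendant vertex.} This graph is homomorphically equivalent to $C_5$, so $\xi_f=5/2$ and $\theta(\overline G)=\sqrt5<2.24$. Its characteristic polynomial is $(z-1)(z^2+z-1)(z^3-4z-1)$, with roots
\[
2.1149,\quad1,\quad0.6180,\quad-0.2541,\quad-1.6180,\quad-1.8608\,.
\]
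So $1+\rho<2.16$. The numbers $M^\pm(p)=(\cE_p^\pm/\cE)^{1/(p-1)}$ are power means, hence nondecreasing in $p$, and $\varepsilon_p$ is the larger of their two ratios. At $p=0,1,4,\infty$ we have
\[
M^+\approx1.244,\ 1.412,\ 1.783,\ 2.115\,;\qquad M^-\approx1.244,\ 1.529,\ 1.716,\ 1.861\,.
\]
Comparing consecutive values shows that $1+\varepsilon_p<2.24$ for all $p$. At $t=\nu_1+\nu_2$, however, $N^-(t)=2$ and $N^+(t)>2.58$. Therefore
\[
1+\tau\ge1+\sigma>2.29\,,
\]
which exceeds the theta function and all the earlier bounds.
\end{itemize}

\section{Conclusion}

The inertial, Hoffman and $p$-energy bounds for the orthogonal and projective ranks all follow from the single inequality
\[
1+\tau(A)\le\xi_f(G)\,,
\]
and no argument based only on a random projector as in Theorem~\ref{thm:optimal} can improve it. A stronger bound must use more of the graph. For example, $\tr A^3\ne0$ forces a triangle and hence $\xi_f\ge3$, which is information of a different kind.

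Our comparisons are made one matrix $A$ at a time. We do not know whether some graph has $\sup_A\tau(A)$ strictly larger than the supremum of the earlier bounds over all weightings.

\end{document}
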